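\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{Toric $g$-Vectors and \\ Minimum ML Degrees of Toric Models}
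\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the maximum likelihood (ML) degree of a scaled toric variety from below by the toric $g$-vector of its polytope. The bound holds for every scaling. More generally, it applies to the Euler characteristic of any hypersurface in an algebraic torus, however singular. We deduce explicit bounds for simplicial polytopes and for hierarchical models. For every hypersimplex the bound is attained: the minimum ML degree is a Narayana number, and the real scalings that attain it come from squared Vandermonde determinants. The case of the second hypersimplex proves a conjecture of Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop.
\end{abstract}

\section{Introduction}

This paper is about how small the maximum likelihood (ML) degree \cite{CHKS06} of a discrete exponential model can be. Let $A \subset \ZZ^d$ be a finite set whose differences generate $\ZZ^d$, and let $P = \conv(A)$. A \emph{scaling} $w \in (\CC^*)^A$ determines the \emph{scaled toric variety} $X_{A,w}$, the closure of the image of
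\[
(\CC^*)^d \to \PP^{|A|-1}, \quad \theta \mapsto (w_a \theta^a)_{a \in A}.
\]
Put $f_w = \sum_a w_a\theta^a$. The \emph{ML degree} of $X_{A,w}$ counts the complex critical points of $\sum_a u_a \log(w_a\theta^a/f_w)$ for generic data $u$. By a theorem of Huh \cite{Huh13}, \cite[Theorem~3.2]{HS14},
\begin{equation}\label{eq:huh}
\mldeg(X_{A,w}) = (-1)^d \chi\big((\CC^*)^d \setminus V(f_w)\big).
\end{equation}
The maximum of this number over all $w$ is the normalized volume of $P$. It is attained exactly when the principal $A$-determinant does not vanish at $w$ \cite{ABB19}.

Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop \cite{CHKO24} studied how the ML degree varies over the remaining scalings. For a product of two simplices they identified it with the beta invariant of a matroid. For the second hypersimplex on $n$ elements they conjectured that its minimum is $\binom{n-1}{2}$ \cite[Conjecture~3.9]{CHKO24}. Oldekop \cite{Old26} showed that this value occurs, and proved the conjecture for $n \le 6$. Further families are treated in \cite{TW24, HKNR26}. For an arbitrary polytope, Am\'endola, Oldekop and Wiesmann \cite{AOW25} proved that the ML degree of a model is at least that of each of its faces. Our aim is a numerical lower bound that can be read off from $P$.

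\subsection{The toric \texorpdfstring{$g$}{g}-polynomial}

The faces of a polytope $Q$ include $\emptyset$ and $Q$. We write $\rho(F) = \dim F + 1$, we write $Q^*$ for the polar polytope, and $Q/F$ for a polytope whose face lattice is the interval $[F,Q]$. Stanley's \emph{toric $g$-polynomial} $g(Q;t) = \sum_i g_i(Q)t^i$ is defined by $g(\emptyset;t) = 1$ and, for $Q \neq \emptyset$, by
\begin{equation}\label{eq:g}
\deg g(Q;t) \le \tfrac12 \dim Q, \qquad t^{\rho(Q)} g(Q;1/t) = \sum_{F \subseteq Q} g(F;t)\,(t-1)^{\rho(Q)-\rho(F)};
\end{equation}
see \cite{Sta87}. Its coefficients are nonnegative. We have $g_0(Q) = 1$, and $g_1(Q) = v - \dim Q - 1$ if $Q$ has $v$ vertices. If $Q$ is simplicial and $r \le \frac12\dim Q$, then $g_0 + \dots + g_r$ is the entry $h_r$ of the usual $h$-vector. Stanley's inversion formulas \cite[Section~8]{Sta92} state that for $Q \ne \emptyset$
\begin{equation}\label{eq:inversion}
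\sum_{F \subseteq Q} (-1)^{\rho(F)} g(F^*;t)\, g(Q/F;t) = 0 = \sum_{F \subseteq Q} (-1)^{\rho(F)} g(F;t)\, g((Q/F)^*;t).
\end{equation}
If $\dim Q = 2j$, then the coefficient of $t^j$ in \eqref{eq:inversion} gives $g_j(Q) = g_j(Q^*)$.

\begin{definition}
A polytope $F$ is \emph{exceptional} if $\dim F = 2j > 0$ and $g_j(F) \neq 0$.
\end{definition}

A simplex is never exceptional. A polygon is exceptional unless it is a triangle.

It is well known that $g$-polynomials enter the weights of the cohomology of \emph{nondegenerate} hypersurfaces \cite{DL91, BB96, Sai20}. It is also known that $g(P;1)$ is at most the normalized volume of $P$; see \cite{KS16}. These results concern generic coefficients. We show that the part of the cohomology counted by $g(P;t)$ survives arbitrary degenerations of the coefficients, apart from losses caused by exceptional faces.

\subsection{Results}

Our main theorem is the following.

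\begin{theorem}\label{thm:main}
Let $r \ge 0$, and suppose that no face of $P$ of dimension at most $2r$ is exceptional. Then for every scaling $w \in (\CC^*)^A$,
\[
\mldeg(X_{A,w}) \ge g_0(P) + g_1(P) + \dots + g_r(P).
\]
In particular, if $P$ has no exceptional face, then $\mldeg(X_{A,w}) \ge g(P;1)$.
\end{theorem}

We deduce it from Theorem~\ref{thm:general}, which makes no assumption on $P$ and has a correction term for each exceptional face. That theorem also shows that the excess of the ML degree over the bound is monotonic on the face lattice. Its case $r=0$ recovers \cite{AOW25}.

A polytope is \emph{$k$-neighborly} if every set of at most $k$ vertices is the vertex set of a face.

\begin{corollary}\label{cor:polytopes}
Let $P$ have $v$ vertices, let $c = v-d-1$, and let $w$ be any scaling.
\begin{enumerate}
\item If all $2$-faces of $P$ are triangles, then $\mldeg(X_{A,w}) \ge v-d$.
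\item If $P$ is simplicial, then $\mldeg(X_{A,w}) \ge h_{\lfloor (d-1)/2\rfloor}(P)$.
\item If $P$ is $k$-neighborly, then $\mldeg(X_{A,w}) \ge \binom{c+k-1}{k-1}$.
\end{enumerate}
\end{corollary}

The last bound applies to the standard log-linear models for contingency tables.

\begin{corollary}\label{cor:hierarchical}
Consider a hierarchical model of codimension $c$ whose simplicial complex contains all sets of $q \ge 1$ variables. For every scaling, its ML degree is at least $\binom{c+2^q-2}{c}$.
\end{corollary}

For instance, the no-three-way interaction model for $l \times m \times n$ tables has ML degree at least $\binom{(l-1)(m-1)(n-1)+2}{2}$.

In Section~\ref{sec:hypersimplex} we show that Theorem~\ref{thm:main} is sharp for the base polytope of every uniform matroid. For $1 \le k \le n-1$ this polytope is the \emph{hypersimplex} $\Delta_{k,n} = \{x \in [0,1]^n : \sum_i x_i = k\}$. Its scalings $w = (w_I)$ are indexed by the $k$-subsets $I \subset [n]$, and we denote the scaled toric variety by $X^w_{k,n}$. We call $w$ a \emph{Vandermonde scaling} if
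\begin{equation}\label{eq:vandermonde}
w_I = \prod_{i \in I} c_i \prod_{i,j \in I,\ i<j} (\tau_i - \tau_j)^2
\end{equation}
for some $c_i \in \CC^*$ and distinct $\tau_1, \dots, \tau_n \in \CC$. The maximum ML degree of $X^w_{k,n}$ is an Eulerian number. We determine the minimum.

\begin{theorem}\label{thm:narayana}
The minimum of $\mldeg(X^w_{k,n})$ over all complex scalings is the Narayana number
\[
N(k,n) = \frac{1}{n-1}\binom{n-1}{k}\binom{n-1}{k-1}.
\]
Every Vandermonde scaling attains it.
\end{theorem}

Since $N(2,n) = \binom{n-1}{2}$, the case $k=2$ is \cite[Conjecture~3.9]{CHKO24}. We also classify the real minimizers. This covers all scalings that define statistical models.

\begin{theorem}\label{thm:rigidity}
A real scaling $w$ satisfies $\mldeg(X^w_{k,n}) = N(k,n)$ if and only if it is a Vandermonde scaling.
\end{theorem}

\section{Lower Bounds for Toric Models}

In this section we prove Theorem~\ref{thm:main} and its corollaries. We express the ML degree through the relative cohomology of perverse sheaves on the affine toric variety of $P$. The $g$-polynomial counts the composition factors of these sheaves that are supported at the origin. Each such factor contributes one dimension to the cohomology, unless a connecting homomorphism cancels it. A weight estimate shows that only exceptional faces can cause a cancellation.

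Throughout, $f = \sum_a w_a \theta^a$ is any Laurent polynomial in $d$ variables whose Newton polytope $P$ has dimension $d$. Let $n = d+1$, let $\sigma \subset \RR^n$ be the cone over $P \times \{1\}$, and let
\[
Y = \operatorname{Spec} \CC[\sigma \cap \ZZ^n].
\]
Each face $F$ of $P$ gives a torus orbit $O_F \subset Y$ of dimension $\rho(F)$, with closure $Y_F$. The orbit $O_\emptyset$ is the origin. We view $f$ as a function on $Y$ by replacing each exponent $a$ with $(a,1)$. The last coordinate defines a $\CC^*$-action that contracts $Y$ to the origin, and $f$ is homogeneous of degree one. Put $Z = f^{-1}(1)$ and $Z_F = Z \cap Y_F$. The action gives an isomorphism
\begin{equation}\label{eq:product}
Z \times \CC^* \cong Y \setminus V(f),
\end{equation}
which restricts to every union of orbits. If $F \neq \emptyset$, then $f$ does not vanish identically on $O_F$, and $Z \cap O_F$ is the complement of the zero set of $f_F = \sum_{a \in F} w_a\theta^a$ in the torus $O_F/\CC^*$. We set
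\[
\mu(F) = (-1)^{\dim F}\chi(Z \cap O_F).
\]
Thus $\mu(F) = 1$ for a vertex $F$. If $f = f_w$, then $\mu(P) = \mldeg(X_{A,w})$ by \eqref{eq:huh}.

\subsection{Defects of faces}

We use Saito's mixed Hodge modules \cite{Sai90}, and need the following standard facts; see also \cite{BBD82} and the summary in \cite[Section~1.4]{Sai20}.
\begin{itemize}
\item[(H1)] Morphisms are strict for the weight filtration $W$. A pure Hodge module has a semisimple underlying perverse sheaf, and decomposes canonically by strict support.
\item[(H2)] The functors $\varphi_*$ and $\varphi^!$ do not lower weights. In particular, the intersection cohomology $\IH^m$ of any variety has weights $\ge m$.
\item[(H3)] Extension by zero along an affine open immersion is exact. A mixed Hodge module on an affine variety has no cohomology in positive degrees.
\end{itemize}

Let $\IC_F$ be the intersection complex of $Y_F$. It is a pure Hodge module of weight $\rho(F)$ on $Y$, and $H^i(Y,\IC_F) = \IH^{\rho(F)+i}(Y_F)$. Since the $\CC^*$-action is contracting, this group is also the stalk cohomology at the origin.

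\begin{theorem}[{\cite{DL91, Fie91}, \cite[Theorem~1]{Sai20}}]\label{thm:stalks}
Let $E \subseteq F$ be faces and $y \in O_E$. The stalk $\mathcal H^{i-\rho(F)}(\IC_F)_y$ vanishes for odd $i$. For $i = 2j$ it is pure of weight $2j$ and has dimension $g_j((F/E)^*)$.
\end{theorem}

\begin{definition}
The \emph{defect space} of a nonempty face $F$ is
\[
D_F = \ker\big(\IH^{\dim F}(Y_F) \to \IH^{\dim F}(Z_F)\big),
\]
where the restriction map is defined by means of \eqref{eq:product}. The \emph{defect} of $F$ is $\delta_F = \dim D_F$.
\end{definition}

\begin{lemma}\label{lem:defect}
We have $\delta_F = 0$ unless $F$ is exceptional. If $F$ is exceptional of dimension $2j$, then $\delta_F \le g_j(F)$. If $F$ is a polygon and the curve $f_F = 0$ in $O_F/\CC^*$ has $\nu_F$ irreducible components, then $\delta_F \le \nu_F - 1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:stalks}, the space $\IH^{\dim F}(Y_F)$ is zero if $\dim F$ is odd, and has dimension $g_j(F^*) = g_j(F)$ if $\dim F = 2j$. For a vertex, $Y_F$ is a line and $Z_F$ is a point, so $\delta_F = 0$. This proves the first two claims.

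Let $F$ be a polygon and $S$ its projective toric surface. Then $S$ is a rational homology manifold, $Z_F = S \setminus V(f)$, and $\IH^2(Y_F)$ is the quotient of $H^2(S)$ by the class of the ample divisor $f=0$. The kernel of $H^2(S) \to H^2(Z_F)$ is spanned by the classes of the $\nu_F$ components of this divisor.
\end{proof}

For a nonempty face $Q$ and $r \ge 0$, let $\gamma_r(Q)$ be the sum of the coefficients of $1, t, \dots, t^r$ in
\[
g(Q;t) \; - \sum_{\substack{F \subseteq Q \\ F \text{ exceptional}}} \delta_F \; t^{(\dim F)/2}\, g(Q/F;t).
\]

\begin{theorem}\label{thm:general}
Let $f$ be any Laurent polynomial with Newton polytope $P$, and let $r \ge 0$. For all nonempty faces $G \subseteq Q$ of $P$,
\[
\mu(Q) - \gamma_r(Q) \;\ge\; \mu(G) - \gamma_r(G) \;\ge\; 0.
\]
\end{theorem}

\begin{example}\label{ex:degree one}
Take $r = 1$. If $P$ has $v$ vertices, then Theorem~\ref{thm:general} and Lemma~\ref{lem:defect} give
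\[
\mu(P) \ge v - d - \sum_{\dim F = 2} (\nu_F - 1).
\]
For $f = (1+\theta_1)(1+\theta_2)(\theta_1-\theta_2)$ the polytope is a hexagon, and both sides equal $2$. The $2$-faces of a matroid base polytope are triangles and squares. In that case the right-hand side is the number of bases, minus $d$, minus the number of squares whose $2 \times 2$ determinant vanishes at $w$.
\end{example}

\subsection{Weights of relative cohomology}

Let $u \colon Y \setminus Z \to Y$ be the inclusion. For a mixed Hodge module or a constructible complex $K$ on $Y$, define
\[
\Phi^i(K) = H^i(Y, Z; K) = H^i(Y, u_!u^*K).
\]
A short exact sequence of mixed Hodge modules gives a long exact sequence of mixed Hodge structures $\Phi^i$. By (H3), we have $\Phi^i(K) = 0$ for $i > 0$ whenever $K$ is a mixed Hodge module. There is a natural map $\Phi^i(K) \to H^i(Y,K)$, which is an isomorphism if $K$ is supported at the origin.

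For degenerate $f$, the groups $\Phi^i(\IC_F)$ with $i<0$ need not vanish. We only need to control their weights.

\begin{lemma}\label{lem:weights}
For every face $F$, the weights of $\Phi^i(\IC_F)$ are at least $\rho(F)+i$. For $F \ne \emptyset$, the image of $\Phi^{-1}(\IC_F) \to H^{-1}(Y,\IC_F)$ is $D_F$.
\end{lemma}

\begin{proof}
The case $F = \emptyset$ is clear. Let $F \neq \emptyset$ and $m = \rho(F)+i$. By \eqref{eq:product}, the restriction of $\IC_F$ to $Z$ is the intersection complex of $Z_F$ shifted by one. This gives an exact sequence
\[
\IH^{m-1}(Y_F) \xrightarrow{\ \alpha\ } \IH^{m-1}(Z_F) \to \Phi^i(\IC_F) \to \IH^m(Y_F) \to \IH^m(Z_F).
\]
For $i=-1$ we obtain the second claim. By (H2), the first claim follows once we know that $\coker\alpha$ has weights $\ge m$. Factor $\alpha$ as
\[
\IH^{m-1}(Y_F) \to \IH^{m-1}(Y_F \setminus V(f)) \to \IH^{m-1}(Z_F).
\]
The second map is surjective by \eqref{eq:product}. The cokernel of the first map embeds in $H^{i}(V(f), \iota^!\,\IC_F)$, where $\iota$ is the inclusion of $V(f)$ in $Y$. That group has weights $\ge m$ by (H2).
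\end{proof}

Let $\mathcal C$ be the category of those mixed Hodge modules on $Y$ whose underlying perverse sheaves have all their composition factors among the $\IC_F$. A polarizable variation of Hodge structure with trivial monodromy on a smooth variety is constant. So by (H1), every $K \in \mathcal C$ satisfies
\begin{equation}\label{eq:graded}
\Gr^W_m K = \bigoplus_F \IC_F \otimes M_F(K)_m,
\end{equation}
where $M_F(K)_m$ is a pure Hodge structure of weight $m-\rho(F)$. The assignment $K \mapsto M_F(K) = \bigoplus_m M_F(K)_m$ is an exact functor from $\mathcal C$ to vector spaces graded by $m$.

The extension $W_{m+1}K/W_{m-1}K$ defines a morphism $\Gr^W_{m+1}K \to \Gr^W_mK[1]$. We compose it with the projection to the summand of \eqref{eq:graded} supported at the origin, and obtain
\[
e_m \colon \Gr^W_{m+1}K \to \IC_\emptyset \otimes M_\emptyset(K)_m[1].
\]
Applying $H^{-1}(Y,-)$ gives a map $\bigoplus_{F \neq \emptyset} \IH^{\dim F}(Y_F) \otimes M_F(K)_{m+1} \to M_\emptyset(K)_m$. We restrict it to the defect spaces and sum over $m$. The result is a linear map
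\[
\partial_K \colon \bigoplus_{F \ne \emptyset} D_F \otimes M_F(K) \to M_\emptyset(K)
\]
of degree $-1$. It is natural in $K$ and compatible with Tate twists.

\begin{proposition}\label{prop:survival}
For every $K \in \mathcal C$ we have $\dim \Phi^0(K) \ge \dim\coker\partial_K$.
\end{proposition}

\begin{proof}
Since $\Phi^1$ vanishes on mixed Hodge modules, there are exact sequences
\[
\Phi^{-1}(K/W_m) \xrightarrow{\ c_m\ } \Phi^0(\Gr^W_mK) \to \Phi^0(K/W_{m-1}) \to \Phi^0(K/W_m) \to 0.
\]
Hence $\dim\Phi^0(K) = \sum_m \dim\coker c_m$. Let $\pi_m \colon \Phi^0(\Gr^W_mK) \to M_\emptyset(K)_m$ be the projection given by \eqref{eq:graded}. It is surjective, so $\dim\coker c_m \ge \dim\coker(\pi_mc_m)$. It remains to show that the image of $\pi_mc_m$ is the degree $m$ part of the image of $\partial_K$.

The target of $\pi_mc_m$ is pure of weight $m$. By strictness, the image of $\pi_mc_m$ equals the image of $W_m\Phi^{-1}(K/W_m)$. By Lemma~\ref{lem:weights} and \eqref{eq:graded}, each $\Phi^{-1}(\Gr^W_lK)$ has weights $\ge l-1$. Therefore $\Phi^{-1}(K/W_{m+1})$ has weights $\ge m+1$. The exact sequence
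\[
\Phi^{-1}(\Gr^W_{m+1}K) \to \Phi^{-1}(K/W_m) \to \Phi^{-1}(K/W_{m+1})
\]
now shows that $W_m\Phi^{-1}(K/W_m)$ comes from $\Phi^{-1}(\Gr^W_{m+1}K)$. So $\pi_mc_m$ has the same image as $\Phi^{-1}(e_m)$. By naturality, $\Phi^{-1}(e_m)$ is the composition
\[
\Phi^{-1}(\Gr^W_{m+1}K) \to H^{-1}(Y,\Gr^W_{m+1}K) \xrightarrow{\ e_m\ } M_\emptyset(K)_m.
\]
The first map has image $\bigoplus_F D_F \otimes M_F(K)_{m+1}$ by Lemma~\ref{lem:weights}, which finishes the proof.
\end{proof}

\subsection{ML degree via local systems}

Assume $d \ge 1$ and fix a facet $G$ of $P$. The set $U = O_P \cup O_G$ is an affine open subset of $Y$, isomorphic to $O_G \times \CC$. Let $j \colon U \to Y$ be the inclusion and $p \colon U \to O_G$ the equivariant projection. The complex local systems of rank one on $O_G$ are parametrized by an algebraic torus.

\begin{lemma}\label{lem:generic}
For all $L$ in a dense Zariski open subset of this torus,
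\[
\dim \Phi^0(j_!\,p^*L[n]) = \mu(P) - \mu(G).
\]
\end{lemma}

\begin{proof}
The complement of $U$ is the union of the orbits $O_F$ with $G \not\subseteq F$. For such a face $F$, choose an integral linear form on $\RR^n$ that vanishes on $F \times \{1\}$ but not on $G \times \{1\}$. It defines a circle action on $Y$ that fixes $O_F$ pointwise, and whose orbits in $U$ project to nontrivial loops in $O_G$. For generic $L$, the monodromy of $p^*L$ along these orbits is a scalar different from $1$. On the cohomology of any invariant open subset of $U$, this scalar acts as the identity by homotopy invariance. So this cohomology vanishes. Every point of $O_F$ has a basis of invariant neighborhoods, and we conclude that
\[
j_!\,p^*L = Rj_*\,p^*L \quad\text{and}\quad H^*(U,p^*L) = 0.
\]
By \eqref{eq:product}, the functor $Rj_*$ applied to $p^*L$ commutes with restriction to $Z$. Hence
\begin{equation}\label{eq:phi generic}
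\Phi^0(j_!\,p^*L[n]) \cong H^{d}(Z \cap U, p^*L).
\end{equation}

Again by \eqref{eq:product}, the affine variety $Z \cap U$ is smooth and irreducible of dimension $d$. Let $q \colon Z \cap U \to O_G$ be the restriction of $p$. Since $P \neq G$, the function $f$ is nonconstant on a general fiber of $p$, so $q$ is dominant and generically finite. Its fibers are finite, except over a closed set $B$ where they are lines. As $B \times \CC$ is a proper closed subset of $Z \cap U$, we have $\dim B \le d-2$. Therefore $Rq_!\CC[d]$ lies in perverse degrees $\le 0$. It lies in perverse degrees $\ge 0$ because $q$ is affine. So it is perverse, and so is its dual $Rq_*\CC[d]$.

The generic vanishing theorem \cite{GL96, LMW18} says that a perverse sheaf on a torus, twisted by a generic local system of rank one, has cohomology only in degree $0$. Thus $H^i(Z \cap U,p^*L) = 0$ for $i \neq d$. The dimension of \eqref{eq:phi generic} is then $(-1)^d\chi(Z \cap U) = \mu(P)-\mu(G)$.
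\end{proof}

To use weights, we replace $L$ by large unipotent local systems. For $\ell \ge 1$, let $\mathcal L_\ell$ be the logarithm variation of rank $\ell$ on $\CC^*$, that is, the $(\ell-1)$st symmetric power of the Kummer variation \cite{BD94}. It is an admissible variation of mixed Hodge structure with graded pieces $\QQ(0), \dots, \QQ(\ell-1)$. Its monodromy is a single unipotent Jordan block. The logarithm of the monodromy gives a morphism $z \colon \mathcal L_\ell(1) \to \mathcal L_\ell$ with $z^\ell = 0$ and cokernel $\QQ(0)$. For a character $\kappa \colon O_G \to \CC^*$ we define
\[
K_\ell = j_!\,(\kappa p)^*\mathcal L_\ell[n].
\]
This is a mixed Hodge module by (H3), and $K_1 = j_!\QQ_U[n]$.

\begin{lemma}\label{lem:limit}
For a suitable $\kappa$ we have $\lim_{\ell\to\infty} \frac1\ell \dim\Phi^0(K_\ell) = \mu(P)-\mu(G)$.
\end{lemma}

\begin{proof}
Let $\Lambda = \CC[s^{\pm1}]$. For a $\Lambda$-module $V$, let $L_V$ be the local system on $\CC^*$ with fiber $V$ and monodromy $s$. The rank one local systems of finite order on $O_G$ are Zariski dense, and each is pulled back from $\CC^*$ along some character. So we can choose $\kappa$ such that Lemma~\ref{lem:generic} applies to $\kappa^*L_{\Lambda/(s-c)}$ for one $c \in \CC^*$, and hence for all but finitely many.

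Put $K(V) = j_!(\kappa p)^*L_V[n]$. By constructibility, $H^i = \Phi^i(K(\Lambda))$ is a finitely generated $\Lambda$-module. For nonzero $h \in \Lambda$ we have an exact sequence
\[
0 \to H^0/hH^0 \to \Phi^0(K(\Lambda/h)) \to \ker(h \colon H^1 \to H^1) \to 0.
\]
Taking $h = s-c$ with general $c$ gives $\rank H^0 = \mu(P)-\mu(G)$. Taking $h = (s-1)^\ell$ gives $\dim\Phi^0(K_\ell) = \ell \cdot \rank H^0 + O(1)$.
\end{proof}

We now count the composition factors of $K_\ell$. For each face $F$ write
\[
\sum_i b_{F,i}\,t^i = g(P/F;t) - g(G/F;t),
\]
where the second term is omitted if $F \not\subseteq G$. The appearance of $g$-polynomials as multiplicities of simple perverse sheaves is familiar from Braden's work \cite{Bra06, Bra07}. We include the argument in the form that we need.

\begin{lemma}\label{lem:free}
The module $K_\ell$ lies in $\mathcal C$. The space $M_F(K_\ell)$ is a free graded module over $\QQ[z]/(z^\ell)$, where $z$ has degree $-2$. It has a basis consisting of $b_{F,i}$ elements of degree $\rho(F)+2i$ for each $i \ge 0$.
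\end{lemma}

\begin{proof}
The perverse sheaf $K_1$ is equivariant for the torus $O_P$, which acts on $Y$ with connected stabilizers. So its composition factors are among the $\IC_F$. Put $m_F(t) = \sum_m \dim M_F(K_1)_m\, t^{(m-\rho(F))/2}$. For $y \in O_E$, the expression $\sum_{i,m} (-1)^i \dim \Gr^W_m \mathcal H^i(K)_y\, t^{m/2}$ is additive in $K$. We evaluate it on $K_1$, once directly and once by \eqref{eq:graded} and Theorem~\ref{thm:stalks}. This gives
\[
\sum_{F \supseteq E} (-1)^{\rho(F)} g((F/E)^*;t)\, m_F(t) =
\begin{cases} (-1)^n & \text{if } E \in \{P,G\}, \\ 0 & \text{otherwise.} \end{cases}
\]
This triangular system has a unique solution. By \eqref{eq:inversion}, applied to $P/E$ and to $G/E$, the solution is $m_F(t) = \sum_i b_{F,i}t^i$. This proves the case $\ell=1$.

In general, $K_\ell$ is an iterated extension of $\ell$ Tate twists of $K_1$, and the cokernel of $z$ on $K_\ell$ is $K_1$. So $K_\ell \in \mathcal C$, and exactness of $M_F$ gives
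\[
M_F(K_\ell)/zM_F(K_\ell) = M_F(K_1), \qquad \dim M_F(K_\ell) = \ell \dim M_F(K_1).
\]
Homogeneous lifts of a basis of $M_F(K_1)$ generate $M_F(K_\ell)$. By the dimension count, they generate it freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a vertex, $\mu$ and $\gamma_r$ both equal $1$. The numbers attached to a face $Q$ and its faces depend only on $f_Q$. By passing along a chain of faces, we may therefore assume that $Q = P$ and that $G$ is a facet. We must show that
\begin{equation}\label{eq:goal}
\mu(P) - \mu(G) \;\ge\; \sum_{i \le r} b_{\emptyset,i} \; - \sum_{F \text{ exceptional}} \delta_F \sum_{\dim F + 2i \le 2r} b_{F,i}.
\end{equation}

By naturality, $\partial_{K_\ell}$ is linear over $R = \QQ[z]/(z^\ell)$. Let $M' \subseteq M_\emptyset(K_\ell)$ be the submodule generated by the basis elements of degree greater than $2r$. Since $z$ lowers degrees, $M'$ contains every homogeneous element of degree greater than $2r$. The quotient $M_\emptyset(K_\ell)/M'$ is free of rank $\sum_{i \le r} b_{\emptyset,i}$ over $R$.

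The module $D_F \otimes M_F(K_\ell)$ is zero unless $F$ is exceptional. It has $\delta_F\, b_{F,i}$ basis elements of degree $\rho(F)+2i$, and $\partial_{K_\ell}$ sends these to degree $\dim F + 2i$. If $\dim F + 2i > 2r$, then their images lie in $M'$. Each of the other basis elements generates a submodule of dimension $\ell$. It follows that $\dim\coker\partial_{K_\ell}$ is at least $\ell$ times the right-hand side of \eqref{eq:goal}. By Proposition~\ref{prop:survival}, the same holds for $\dim\Phi^0(K_\ell)$. Now divide by $\ell$ and apply Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f = f_w$. Every exceptional face has dimension greater than $2r$, so $\gamma_r(P) = g_0(P) + \dots + g_r(P)$. The claim follows from Theorem~\ref{thm:general} and \eqref{eq:huh}.
\end{proof}

\subsection{Simplicial polytopes and hierarchical models}

\begin{proof}[Proof of Corollary~\ref{cor:polytopes}]
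The first two claims are Theorem~\ref{thm:main} with $r=1$ and with $r = \lfloor (d-1)/2 \rfloor$. Let $P$ be $k$-neighborly. By Radon's theorem, every face of dimension at most $2k-1$ is a simplex, so Theorem~\ref{thm:main} applies with $r = k-1$. Replacing $t$ with $1/t$ in \eqref{eq:g} gives
\[
g(P;t) = \sum_F t^{\rho(F)} g(F;1/t)\,(1-t)^{n-\rho(F)}.
\]
Modulo $t^{k+1}$, only the faces with at most $k$ vertices contribute. Hence
\[
g(P;t) \equiv \sum_{i \le k}\binom vi t^i(1-t)^{n-i} \equiv (1-t)^{-c} \pmod{t^{k+1}}.
\]
The first $k$ coefficients of this series sum to $\binom{c+k-1}{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hierarchical}]
The cells of the table correspond bijectively to the vertices of the marginal polytope $P$, so $c = v-d-1$. Kahle \cite{Kah10} proved that $P$ is $(2^q-1)$-neighborly. Apply Corollary~\ref{cor:polytopes} with $k = 2^q-1$.
\end{proof}

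\begin{example}\label{ex:circuit}
Consider the toric hypersurface $x_1 \cdots x_m = y_1 \cdots y_m$ of degree $m \ge 2$. Its polytope is simplicial and $(m-1)$-neighborly of dimension $2m-2$, with $g(P;t) = 1 + t + \dots + t^{m-1}$. The last two bounds in Corollary~\ref{cor:polytopes} both equal $m-1$. The $A$-discriminant is a binomial, so by \cite{ABB19} some scaling has ML degree less than $m$. The minimum ML degree is therefore $m-1 = g(P;1)-1$. Here $P$ is its own only exceptional face, so for every $r \ge 1$ the hypothesis on faces of dimension $2r$ in Theorem~\ref{thm:main} is needed. For $m = 2^q$ this is the model of all $q$-way interactions among $q+1$ binary variables, and Corollary~\ref{cor:hierarchical} is sharp for it.
\end{example}

\section{Hypersimplices}\label{sec:hypersimplex}

In this section we prove Theorems~\ref{thm:narayana} and~\ref{thm:rigidity}. We first recall the faces of $\Delta_{k,n}$. A face of positive dimension is given by disjoint sets $J, S \subseteq [n]$ with $|J| = i < k$ and $|S| = m > k-i$. On this face the coordinates in $J$ equal $1$, and those outside $J \cup S$ equal $0$. It is a copy of $\Delta_{k-i,m}$, and its vertices affinely generate its lattice. Every vertex figure of $\Delta_{k,n}$ is a product of two simplices of dimensions $k-1$ and $n-k-1$. Complementation $I \mapsto [n] \setminus I$ identifies $\Delta_{k,n}$ with $\Delta_{n-k,n}$ and preserves ML degrees. We also have $N(k,n) = N(n-k,n)$.

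The Narayana numbers enter through the following identity.

\begin{lemma}\label{lem:identity}
If $k \ge 2$ and $n \ge 2k-1$, then $\sum_{m=k+1}^n (-1)^{m-1}\binom nm N(k,m) = 1$.
\end{lemma}

\begin{proof}
We have $N(k,m) = \frac1k\binom{m-1}{k-1}\binom{m-2}{k-1}$. This polynomial in $m$ vanishes at $1, \dots, k$ and takes the value $1$ at $0$. Its degree is $2k-2 < n$, so its $n$th finite difference is zero.
\end{proof}

\begin{proposition}\label{prop:g hypersimplex}
The hypersimplex $\Delta_{k,n}$ has no exceptional face, and $g(\Delta_{k,n};1) = N(k,n)$.
\end{proposition}

\begin{proof}
Let $P = \Delta_{k,n}$ and assume $k \le n/2$. The vertex figures are simple, so $g((P/F)^*;t) = 1$ if $\dim F \ge 1$. For a vertex $F$, the simplicial polytope $(P/F)^*$ has $h$-polynomial $(1 + \dots + t^{k-1})(1 + \dots + t^{n-k-1})$, so $g((P/F)^*;t) = 1 + t + \dots + t^{k-1}$. The recursion \eqref{eq:g} for $P^*$ becomes
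\[
t^ng(P^*;1/t) - g(P^*;t) = \binom nk(t^k-1) + \sum_{i<k}\binom ni \sum_{m>k-i}\binom{n-i}{m}(t-1)^m.
\]
If the inner sum ran over all $m \ge 0$, it would equal $t^{n-i}$. The terms missing from the double sum, grouped by $j = i+m$, add up to $\sum_{j \le k}\binom nj t^j - \binom nk$. So the right-hand side equals $\sum_{i<k}\binom ni(t^{n-i}-t^i)$, and we recover the formula of Joji\'c (see \cite{WY17})
\[
g(P^*;t) = \sum_{i<k}\binom ni t^i.
\]
Its degree is less than $(n-1)/2$, so $P$ is not exceptional. All faces of positive dimension are hypersimplices, which proves the first claim.

The second formula in \eqref{eq:inversion}, evaluated at $t=1$, now reads
\begin{equation}\label{eq:recursion}
\sum_{i<k}\binom ni \sum_{m>k-i}(-1)^{m-1}\binom{n-i}{m}\, g(\Delta_{k-i,m};1) = \sum_{i<k}\binom ni - k\binom nk.
\end{equation}
Together with complementation, this determines all $g(\Delta_{k,n};1)$ by induction on $n$. Substitute $N(k-i,m)$ for $g(\Delta_{k-i,m};1)$. For $i \le k-2$ the inner sum is $1$ by Lemma~\ref{lem:identity}. For $i = k-1$ it is $1-(n-k+1)$. Since $(n-k+1)\binom n{k-1} = k\binom nk$, the Narayana numbers satisfy \eqref{eq:recursion}.
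\end{proof}

We write $f_w = \sum_I w_I\prod_{i \in I}\theta_i$, a form of degree $k$ on $\PP^{n-1}$. Let $k \ge 2$, and decompose $\PP^{n-1}$ into tori according to the support $S$ of $\theta$. If $|S| < k$, then $f_w$ vanishes on the torus. If $|S| = k$, then $f_w$ restricts to a monomial on a torus of positive dimension. So \eqref{eq:huh} gives
\begin{equation}\label{eq:strata}
\chi\big(\PP^{n-1} \setminus V(f_w)\big) = \sum_{|S|>k}(-1)^{|S|-1}\mldeg\big(X_{k,|S|}^{w|_S}\big),
\end{equation}
where $w|_S$ is the restriction of $w$ to the subsets of $S$.

Two scalings are \emph{equivalent} if their ratio has the form $(\prod_{i \in I}c_i)_I$. This amounts to rescaling $\theta$, so it preserves the ML degree. A M\"obius transformation of the points $\tau_i$ turns \eqref{eq:vandermonde} into an equivalent scaling, so we may also take $\tau_i \in \PP^1$. The case $k=2$ of the next proposition is due to Oldekop \cite{Old26}.

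\begin{proposition}\label{prop:vandermonde}
Complementation preserves Vandermonde scalings. If $w$ is a Vandermonde scaling, then $\mldeg(X^w_{k,n}) = N(k,n)$.
\end{proposition}

\begin{proof}
Let $v_I = \prod_{i,j \in I,\, i<j}(\tau_i-\tau_j)^2$. The first claim follows from the identity
\[
v_I\, v_{[n]} = v_{[n] \setminus I}\prod_{i \in I}\ \prod_{j \in [n]\setminus\{i\}}(\tau_i-\tau_j)^2.
\]
We prove the second claim by induction on $n$. We may assume that $k \le n/2$ and $w_I = v_I$. For $k=1$ the ML degree is $1$, so let $k \ge 2$. By the Cauchy--Binet formula, $f_w$ is the Hankel determinant
\[
f_w = \det(y_{a+b})_{0 \le a,b<k}, \qquad y_a = \sum_i \tau_i^a\theta_i.
\]
The linear map $\theta \mapsto (y_0, \dots, y_{2k-2})$ is surjective. Hence $\PP^{n-1} \setminus V(f_w)$ is a bundle of affine spaces over the set $H \subset \PP^{2k-2}$ of nonsingular Hankel matrices. The group $\CC^*$ acts on $H$ by $y_a \mapsto \lambda^ay_a$. The only fixed point in $H$ is the antidiagonal matrix, so $\chi(H) = 1$. Thus the left-hand side of \eqref{eq:strata} is $1$. Each $w|_S$ is a Vandermonde scaling, and the claim follows from the induction hypothesis and Lemma~\ref{lem:identity}.
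\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narayana}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:g hypersimplex}, every scaling has ML degree at least $N(k,n)$. By Proposition~\ref{prop:vandermonde}, the Vandermonde scalings attain this value.
\end{proof}

Table~\ref{tab:range} compares the minimum and the maximum in small cases.

\begin{table}[ht]
\centering
\begin{tabular}{r|cccccccc}
\toprule
$(k,n)$ & $(2,4)$ & $(2,5)$ & $(2,6)$ & $(3,6)$ & $(2,7)$ & $(3,7)$ & $(3,8)$ & $(4,8)$ \\
\midrule
minimum & 3 & 6 & 10 & 20 & 15 & 50 & 105 & 175 \\
maximum & 4 & 11 & 26 & 66 & 57 & 302 & 1191 & 2416 \\
\bottomrule
\end{tabular}
\caption{The extreme ML degrees of $X^w_{k,n}$.}
\label{tab:range}
\end{table}

We turn to Theorem~\ref{thm:rigidity}. Call $w$ \emph{minimal} if $\mldeg(X^w_{k,n}) = N(k,n)$. By the monotonicity in Theorem~\ref{thm:general} and by Proposition~\ref{prop:g hypersimplex}, a minimal scaling restricts to a minimal scaling on every face of positive dimension. This reduces the classification to small faces.

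A $(k-2)$-set $J$ and four further elements $a,b,c,e$ define an octahedral face. Put
\[
q_1 = w_{Jab}w_{Jce}, \qquad q_2 = w_{Jac}w_{Jbe}, \qquad q_3 = w_{Jae}w_{Jbc}.
\]
If $w$ is minimal, then this face has ML degree $3$ rather than $4$, so its principal $A$-determinant vanishes. By \cite[Theorem~3.6]{CHKO24}, this means that
\begin{equation}\label{eq:ptolemy}
(q_1+q_2-q_3)^2 = 4q_1q_2, \quad\text{or equivalently}\quad \sqrt{q_1} \pm \sqrt{q_2} \pm \sqrt{q_3} = 0
\end{equation}
for some choice of signs.

\begin{lemma}\label{lem:five}
Every real minimal scaling of $\Delta_{2,5}$ or $\Delta_{3,5}$ is a Vandermonde scaling.
\end{lemma}

\begin{proof}
By complementation it suffices to treat $\Delta_{2,5}$. After a real rescaling, $w_{a5} = 1$ for all $a \le 4$. For $a \in \{2,3,4\}$ choose $\tau_a \ne 0$ with $\tau_a^2 = w_{1a}$. Equation \eqref{eq:ptolemy} for $\{1,a,b,5\}$ gives $w_{ab} = (\tau_a \pm \tau_b)^2$. By changing the signs of the $\tau_a$, we can make these three signs equal. If they are all negative, then $w$ is the Vandermonde scaling of the points $0,\tau_2,\tau_3,\tau_4,\infty$.

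Suppose that they are all positive. Since no $\tau_a$ is zero, \eqref{eq:ptolemy} for $\{2,3,4,5\}$ forces $\tau_2+\tau_3+\tau_4 = 0$. Then \eqref{eq:ptolemy} for $\{1,2,3,4\}$ reads $\tau_2^2 \pm \tau_3^2 \pm \tau_4^2 = 0$. We have $\tau_2^2+\tau_3^2-\tau_4^2 = -2\tau_2\tau_3 \neq 0$, and likewise after permuting the indices. So both signs are positive, and $\tau_2^2+\tau_2\tau_3+\tau_3^2 = 0$. Then $w_{13}/w_{12}$ is a primitive cube root of unity, which contradicts the assumption that $w$ is real.
\end{proof}

\begin{lemma}\label{lem:six}
Every real minimal scaling of $\Delta_{3,6}$ is a Vandermonde scaling.
\end{lemma}

\begin{proof}
Call a vector $(w'_I)$ a \emph{square} if it consists of the squared maximal minors of a complex matrix. Vandermonde scalings are squares, and squares restrict to squares on faces. We use the following rule: \emph{a square on $\Delta_{2,5}$ or $\Delta_{3,5}$ is determined by any nine of its ten entries, provided that these are nonzero.} Indeed, on $\Delta_{2,5}$ the symmetric matrix $(w'_{ij})$ with zero diagonal has rank at most $3$. Its minor with rows $1234$ and columns $1235$ vanishes, and is linear in $w'_{45}$ with leading coefficient $2w'_{12}w'_{13}w'_{23}$. The case of $\Delta_{3,5}$ follows by Gale duality.

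Let $w$ be real and minimal, with $w_{123} = 1$. We construct a $3 \times 3$ matrix $B$ such that $w$ equals the square $w'$ defined by $[I_3 \mid B]$. The vertices of $\Delta_{3,6}$ correspond to the minors of $B$, including the empty one. Choose the entries of $B$ so that $w' = w$ at all $1$-minors. By \eqref{eq:ptolemy}, we can change the signs of the $B_{ij}$ with $i,j \ge 2$ so that $w' = w$ also holds at the four $2$-minors that contain $B_{11}$. By Lemma~\ref{lem:five}, $w$ is a square on every facet, so the rule applies there. Apply it first to the facets given by the rows $\{1,2\}$ and the rows $\{1,3\}$ of $B$, and then to the three facets given by pairs of columns. This shows that $w' = w$ at all $2$-minors. Any facet through the last vertex $456$ then gives $w' = w$.

Let $v_1, \dots, v_6 \in \CC^3$ be the columns of $[I_3 \mid B]$, so that $f_w = \det(\sum_i\theta_iv_iv_i^T)$. Suppose that the $v_i$ do not lie on a conic. Then the $v_iv_i^T$ form a basis of the symmetric matrices, and $\PP^5 \setminus V(f_w)$ is the space of smooth conics. Its Euler characteristic is zero, because the diagonal torus of $\mathrm{GL}_3$ acts on it without fixed points. Now \eqref{eq:strata} gives $0 = -15 + 6 \cdot 6 - \mldeg(X^w_{3,6})$. So the ML degree is $21$, whereas $N(3,6) = 20$. Hence the $v_i$ lie on a conic. It is smooth, since no three of them are collinear. In suitable coordinates $v_i$ is proportional to $(1,\tau_i,\tau_i^2)$, so $w$ is a Vandermonde scaling.
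\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
One direction is Proposition~\ref{prop:vandermonde}. Let $w$ be real and minimal. For $k=1$ every scaling is a Vandermonde scaling, so we may assume $2 \le k \le n/2$. For each octahedral face put
\[
\lambda = \lambda_J(a,b,c,e) = \frac{q_1+q_2-q_3}{2q_1}.
\]
By \eqref{eq:ptolemy} we have $(q_1:q_2:q_3) = (1:\lambda^2:(1-\lambda)^2)$, so $\lambda \neq 0,1$. For a Vandermonde scaling, $\lambda$ is the cross-ratio $\frac{(\tau_a-\tau_c)(\tau_b-\tau_e)}{(\tau_a-\tau_b)(\tau_c-\tau_e)}$. If $J$ and $J'$ differ in one element, then the two octahedra lie in a common face $\Delta_{3,6}$. By Lemma~\ref{lem:six}, $\lambda_J(a,b,c,e)$ is therefore independent of $J$.

Given points $\tau_i \in \PP^1$, call a quadruple of indices \emph{good} if its four points are distinct and have cross-ratio $\lambda$. Choose distinct $\tau_1,\tau_2,\tau_3$, and define each other $\tau_e$ so that $123e$ is good. If $n \ge 5$, then $k \le n-3$, so every $5$-subset of $[n]$ supports a face $\Delta_{2,5}$. By Lemma~\ref{lem:five}, the values of $\lambda$ on this subset are the cross-ratios of five distinct points. Hence if two of its quadruples are good, then all five are. It follows in turn that all quadruples $12ab$, all quadruples $1abc$, and all quadruples $abce$ are good.

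Let $u$ be the ratio of $w$ to a Vandermonde scaling of $\tau_1, \dots, \tau_n$. We have shown that $u_{Jab}u_{Jce} = u_{Jac}u_{Jbe}$ on every octahedron. So $u_{Tb}/u_{Tc}$ does not depend on the $(k-1)$-set $T \subseteq [n] \setminus \{b,c\}$. Call it $r_{bc}$. Choosing $T$ disjoint from $\{a,b,c\}$ gives $r_{ab}r_{bc} = r_{ac}$. Thus $u_I$ is a constant multiple of $\prod_{i \in I}r_{i1}$, where $r_{11} = 1$, and $w$ is a Vandermonde scaling.
\end{proof}

\begin{remark}
Theorem~\ref{thm:rigidity} does not extend to all complex scalings. The case excluded in the proof of Lemma~\ref{lem:five} does occur: in \cite[Section~3]{CHKO24} there is a non-real scaling of $\Delta_{2,5}$ with ML degree $6$ whose symmetric matrix is nonsingular. We have not classified the complex minimizers in general.
\end{remark}

\end{document}
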